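\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\al}{\alpha}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Fi}{\mathrm{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
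\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Reflection functors over commutative rings]{Reflection functors on quiver Hecke algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct monoidal reflection functors for the quiver Hecke algebras of any generalized Cartan matrix, symmetrizable or not, over any commutative ring, and we prove the braid relations for them. In the graded symmetrizable case over a field they recover the functors of Kashiwara--Kim--Oh--Park. We also prove the conjecture of these authors that, in finite type, their two constructions of reflection functors agree.
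\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Quiver Hecke algebras} were introduced by Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} to categorify one half of a quantum group. Rouquier's definition applies to any generalized Cartan matrix and any commutative base ring. For such an algebra $R$ and an index $i$, let $\cC_i$ (resp.\ $\cC_i^*$) be the monoidal category of $R$-modules in which no word begins (resp.\ ends) with $i$. A \emph{reflection functor} is a monoidal equivalence $\cC_i\to\cC_i^*$ acting on weights by the simple reflection $s_i$. It is the categorical form of Lusztig's braid symmetry \cite{Lu}.

The first reflection functors were geometric. They are due to Kato \cite{Kato14,Kato20} for symmetric types in characteristic zero, and to McNamara \cite{Mc} for finite $ADE$ types in any characteristic. For all finite types, Kashiwara--Kim--Oh--Park \cite{refl} obtained an equivalence $\sS_i$ between \emph{localizations} of the two categories. They conjectured that it restricts to the categories themselves, a question recorded as open in \cite{Mu}. Later the same authors \cite{KKOP}, and independently Murata \cite{Mu}, constructed reflection functors for all symmetrizable types, and Murata proved the braid relations for his functors. All these results concern graded modules over a field and a symmetrizable Cartan matrix. The paper \cite{KKOP} ends with the conjecture that its functor agrees with $\sS_i$ in finite type.

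Here we remove the field, the grading and the symmetrizability from the hypotheses, and we prove the two conjectures just mentioned.

\begin{main}
Let $R$ be a quiver Hecke algebra of an arbitrary generalized Cartan matrix over an arbitrary commutative ring.
\begin{enumerate}[\rm(A)]
\item For each $i$ there is a canonical monoidal equivalence $\F_i\colon\cC_i\to\cC_i^*$, defined on all modules, which sends the weight $\beta$ to $s_i\beta$. It commutes with base change, and it is graded when $R$ is graded \textup(Theorem~\ref{th:main}\textup).
\item The composite of the functors $\F_i$ along a reduced expression of a Weyl group element $w$ depends only on $w$, up to isomorphism \textup(Theorem~\ref{th:braid}\textup).
\item In the setting of \cite{KKOP}, the functor $\F_i$ is isomorphic to the one constructed there \textup(Theorem~\ref{th:comp}\textup). In finite type it is the restriction of $\sS_i$. Thus \cite[Conjecture~6.4]{KKOP} holds \textup(Theorem~\ref{th:conj}\textup).
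\end{enumerate}
\end{main}

We now describe the method. The dots on the $i$-strands of a module are the roots of a central polynomial $g(u)$, and the other strands give a second central polynomial $f(u)$. On a module in $\cC_i$ one has a factorization $f=gh$. Moving all the $i$-strands to the right therefore gives a functor $\V$ from $\cC_i$ to the category $\cS$ of modules without $i$-strands that are equipped with a factorization of $f$. The mirror construction gives a functor $\V^*$ on $\cC_i^*$, for which the $i$-strands are the roots of $h$:
\[
\cC_i\xrightarrow{\ \V\ }\cS\xleftarrow{\ \V^*\ }\cC_i^*.
\]
We show that both functors are fully faithful on projective objects and that the two images coincide. Then $\F_i$ is the unique equivalence with $\V^*\F_i\simeq\V$. No relation among natural transformations has to be checked, and the proof of (A) does not use \cite{KKOP} or \cite{Mu}.

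Part (B) and the first half of (C) come from a single rigidity statement (Proposition~\ref{prop:rigid}). A monoidal autoequivalence is trivial if it extends to a Dynkin diagram with some extra vertices and is trivial on a few small modules there.

Several ideas are borrowed. The role of $\V$ is modelled on Soergel's Struktursatz \cite{So} and on the double centralizer property of Webster's tensor product algebras \cite{We}. The exchange of $g$ and $h$ is the algebraic form of the duality of Grassmannians behind Kato's construction. Lemmas~\ref{lem:r} and~\ref{lem:F} adapt the argument of Kang--Kashiwara \cite{KK}. Over a field, the functor $\Fi$ defined there appears in \cite{Ve,Mu,KKOP}, and the relation in Theorem~\ref{th:main}\,(ii) is central to both \cite{KKOP} and \cite{Mu}. Extra vertices are used in \cite{KKOP} and in thickening constructions such as \cite{FH}. Lemma~\ref{lem:prefix} is a form of the reflection rule for the polytopes of \cite{TW}.

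The isomorphisms in (B) and in Theorem~\ref{th:comp} are obtained as isomorphisms of functors. We do not prove that they are monoidal or satisfy higher coherence conditions. We also do not compare $\F_i$ with the functors of Kato and Murata.

Section~\ref{sec:pre} collects standard facts. Section~\ref{sec:V} constructs $\V$, and Section~\ref{sec:ff} proves its full faithfulness. Parts (A), (B) and (C) are proved in Sections~\ref{sec:refl}, \ref{sec:braid} and~\ref{sec:comp} respectively.

\begin{conv}\leavevmode
\begin{enumerate}[(i)]
\item $\kk$ is a non-zero commutative ring, $\otimes$ means $\otimes_\kk$, and all functors are $\kk$-linear.
\item Unless stated otherwise, modules are neither graded nor finitely generated.
\item Results of \cite{KKOP} are numbered as in its version of November 8, 2025.
\end{enumerate}
\end{conv}

\section{Preliminaries}\label{sec:pre}

\subsection{Quiver Hecke algebras}
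Let $(c_{j,k})_{j,k\in I}$ be a generalized Cartan matrix and $\mathsf Q_+=\bigoplus_j\mathbb Z_{\ge0}\al_j$. The Weyl group $W$ is generated by the reflections $s_j\al_k=\al_k-c_{j,k}\al_j$. Fix $Q_{j,k}\in\kk[u,v]$ with $Q_{j,j}=0$, $Q_{j,k}(u,v)=Q_{k,j}(v,u)$ and
\begin{equation}\label{eq:Q}
Q_{j,k}(u,v)=t_{j,k}u^{-c_{j,k}}+(\text{terms of lower degree in }u),\qquad t_{j,k}\in\kk^\times\quad(j\ne k).
\end{equation}
For $\beta\in\mathsf Q_+$ of height $m$, the algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in I^m$ of weight $\beta$, by commuting elements $x_1,\dots,x_m$ which commute with the $e(\nu)$, and by $\tau_1,\dots,\tau_{m-1}$. The remaining relations are
\begin{gather*}
\tau_ae(\nu)=e(s_a\nu)\tau_a,\qquad \tau_a\tau_b=\tau_b\tau_a\ \ (|a-b|>1),\qquad
\tau_a^2e(\nu)=Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu),\\
(\tau_ax_b-x_{s_a(b)}\tau_a)e(\nu)=(\delta_{b,a+1}-\delta_{b,a})\delta_{\nu_a,\nu_{a+1}}e(\nu),\\
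(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)=\delta_{\nu_a,\nu_{a+2}}
\frac{Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a,\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}e(\nu).
\end{gather*}
We call $x_a$ the dot on the $a$-th strand and $\nu_a$ its colour. An $R(\beta)$-module is said to have weight $\beta$. The category $R\Mod=\bigoplus_\beta R(\beta)\Mod$ is monoidal under the convolution product $M_1\circ M_2=\Ind(M_1\otimes M_2)$. We put $L_j=R(\al_j)=\kk[z]$.

The following standard facts hold over any $\kk$. They are consequences of the basis theorem and of identities with universal coefficients.
\begin{enumerate}[(a)]
\item The elements $\tau_wx_1^{a_1}\cdots x_m^{a_m}e(\nu)$ form a basis of $R(\beta)$ \cite[Theorem~3.7]{Rou}. Hence $\Ind$ is exact, and restrictions of induced modules have the Mackey filtration \cite[Proposition~2.18]{KL}. Polynomials symmetric in the dots of each colour are central.
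\item The nil-Hecke algebra $R(n\al_j)$ is $\End_{\Sym_n}(\Pol_n)$, where $\Pol_n=\kk[x_1,\dots,x_n]$ and $\Sym_n$ is the subring of symmetric polynomials. Let $\partial_n$ be $\tau_w$ for the longest permutation $w$. For any module $Y$, the common kernel $Y^\tau$ of the $\tau_a$ equals $\partial_nY$, and $Y\simeq\Pol_n\otimes_{\Sym_n}Y^\tau$.
\item Let $\varphi_ae(\nu)$ be $(\tau_a(x_a-x_{a+1})+1)e(\nu)$ if $\nu_a=\nu_{a+1}$, and $\tau_ae(\nu)$ otherwise. These intertwiners satisfy the braid relations, and $\varphi_a^2e(\nu)=(Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})+\delta_{\nu_a,\nu_{a+1}})e(\nu)$. We have $\varphi_wx_a=x_{w(a)}\varphi_w$, and $\varphi_w\tau_a=\tau_{w(a)}\varphi_w$ if $w(a+1)=w(a)+1$ \cite[\S1.3]{KKK}.
\item $R(\beta)$ has an anti-involution fixing the generators. It also has an involution $\sigma$ which reverses words and sends $x_a\mapsto x_{m+1-a}$, $\tau_a\mapsto-\tau_{m-a}$. On modules, $\sigma(M_1\circ M_2)\simeq\sigma M_2\circ\sigma M_1$. The \emph{mirror} of a statement is its transform by $\sigma$.
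\end{enumerate}

\subsection{Restriction functors}
Let $e(j,*)$ and $e(*,j)$ be the sums of the $e(\nu)$ with $\nu_1=j$ and $\nu_m=j$ respectively. The idempotents $e(\beta_1,\beta_2)$ are defined similarly. Put $\E_jM=e(j,*)M$ and $\E_j^*M=e(*,j)M$, and let $z$ act on them by $x_1$ and $x_m$. The full subcategories
\[
\cC_j=\{M\mid\E_jM=0\},\qquad \cC_j^*=\{M\mid\E_j^*M=0\}=\sigma\cC_j
\]
are closed under convolution. The weight $\beta$ part of $\cC_j$ is the module category of $R_j(\beta)=R(\beta)/R(\beta)e(j,*)R(\beta)$.

If $M_1$ has height $m_1$ and $M_1\circ M_2$ has height $m$, the Mackey filtration gives a $z$-linear epimorphism
\begin{equation}\label{eq:mackey}
\E_j^*(M_1\circ M_2)\twoheadrightarrow\E_j^*M_1\circ M_2,\qquad
\tau_{m-1}\cdots\tau_{m_1}(v_1\otimes v_2)\mapsto v_1\otimes v_2\quad(v_1\in\E^*_jM_1).
\end{equation}

For an $R(\beta)\otimes R(\al_j)$-module $Y$, with $\beta$ of height $m$, we have $\Ind Y=\bigoplus_{a=1}^{m+1}\tau_a\cdots\tau_m\otimes Y$. Let $\varpi\colon\Ind Y\to Y$ be the projection to the summand $a=1$. By the Mackey filtration, the restriction of $\varpi$ to $\E_j\Ind Y$ is linear over $R(\beta)$ and $z$, and it is bijective if $\E_jY=0$.

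\begin{lem}\label{lem:top}
If $T$ is a non-zero submodule of $\Ind Y$, then $\varpi(\E_jT)\ne0$.
\end{lem}

\begin{proof}
Take $0\ne v=\sum_a\tau_a\cdots\tau_m\otimes y_a$ in $T$, and let $a$ be minimal with $y_a\ne0$. The element $\tau_1\cdots\tau_{a-1}$ lies in $R(\beta)$ and commutes with $\tau_b\cdots\tau_m$ for $b>a$. Hence $\varpi\bigl(e(j,*)\tau_1\cdots\tau_{a-1}v\bigr)=y_a$.
\end{proof}

\section{Construction of the functor $\V$}\label{sec:V}

Fix $i\in I$, and write $\E=\E_i$, $\E^*=\E_i^*$ and $L=L_i$. For $j\ne i$ put $c_j=-c_{i,j}$ and $p_j=t_{i,j}^{-1}Q_{i,j}$, so that $p_j(u,v)$ is monic of degree $c_j$ in $u$.

We always write a weight as $\beta=\gamma+n\al_i$, where $\gamma=\sum_{j\ne i}\gamma_j\al_j$, and we let $m$ and $d$ be the heights of $\beta$ and $\gamma$. The ring $Z_\gamma=\bigotimes_{j\ne i}\Sym_{\gamma_j}$ acts centrally on $R(\beta)$ through the dots of colours other than $i$. Define monic polynomials with central coefficients by
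\[
f(u)e(\nu)=\prod_{\nu_a\ne i}p_{\nu_a}(u,x_a)\,e(\nu),\qquad g(u)e(\nu)=\prod_{\nu_a=i}(u-x_a)\,e(\nu).
\]
Their degrees are $N=\sum_jc_j\gamma_j$ and $n$. Note that $s_i\beta=\gamma+(N-n)\al_i$.

\subsection{Adding an $i$-strand}
A polynomial in $z$ with central coefficients acts on $M[z]=M\otimes L$. It therefore acts on $M\circ L$ and on $L\circ M$, each of which is a direct sum of copies of $M[z]$ for this action. A monic polynomial acts injectively.

\begin{lem}\label{lem:r}
Let $M\in\cC_i$ be non-zero of weight $\beta$.
\begin{enumerate}[\rm(i)]
\item We have $n\le N$, and $f=gh$ on $M$, where $h$ is the monic quotient in the division of $f$ by $g$.
\item There are natural $z$-linear morphisms $r\colon L\circ M\to M\circ L$ and $r'\colon M\circ L\to L\circ M$ with $r'r=h(z)$ and $rr'=h(z)$. The image of $r$ is the submodule generated by $\E(M\circ L)$.
\end{enumerate}
\end{lem}

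\begin{proof}
Since $\E M=0$, the map $\varpi$ identifies $\E(M\circ L)$ with $M[z]$. Its inverse induces $r$, given by $r(1\otimes v)=\tau_1\cdots\tau_m(v\otimes1)$, and $r$ has the stated image.

By (c) there are natural $z$-linear morphisms $\Phi\colon L\circ M\to M\circ L$ and $\Phi'\colon M\circ L\to L\circ M$ with
\[
\Phi(1\otimes v)=\varphi_1\cdots\varphi_m(v\otimes1),\qquad \Phi'(v\otimes1)=\varphi_m\cdots\varphi_1(1\otimes v).
\]
Both composites equal $tf(z)$, where $t=\prod_jt_{i,j}^{\gamma_j}$. The leading term of $\varphi_1\cdots\varphi_me(\nu,i)$ is $\tau_1\cdots\tau_m\prod_{\nu_a=i}(x_a-x_{m+1})e(\nu,i)$, and the other terms do not contribute to $\varpi$. Hence $\Phi=(-1)^nr\,g(z)$. Putting $r'=(-1)^nt^{-1}\Phi'$, we get
\[
g(z)\,r'r=f(z),\qquad g(z)\,rr'=f(z).
\]
Thus $f(z)M[z]\subset g(z)M[z]$. So the remainder in the division of $f$ by $g$ kills $M$, which proves (i). Cancelling $g(z)$ proves (ii).
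\end{proof}

Put $\Fi M=\Coker r$. This is the largest quotient of $M\circ L$ lying in $\cC_i$, so $\Fi\colon\cC_i\to\cC_i$ is left adjoint to $\E^*$. Let $\cP$ be the category of finitely generated projective objects of $\cC_i$. Its objects are the direct summands of finite sums of the modules $P(\nu)=R_i(\beta)e(\nu)$. By adjunction,
\begin{equation}\label{eq:P}
P(\emptyset)=\kk,\qquad P(\nu,i)\simeq\Fi P(\nu),\qquad P(\nu,j)\simeq P(\nu)\circ L_j\quad(j\ne i).
\end{equation}

\begin{lem}\label{lem:F}
The functor $\Fi$ is exact, and $\Fi M$ embeds in $\Ind\bigl(M[z]/h(z)\bigr)=(L\circ M)/h(z)$. The functor $\E^*$ preserves $\cP$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:r}, $r$ and $r'$ are injective. Exactness follows by the snake lemma, and $r'$ induces the embedding.

Let $A=R_i(\beta)$. Then $\Fi\simeq\Fi A\otimes_A-$, so $\Fi A=R_i(\beta+\al_i)e(*,i)$ is a flat right $A$-module. It is the cokernel of the map $(L\circ A)/h(z)\to(A\circ L)/h(z)$ between free right $A$-modules of finite rank. Hence it is finitely generated and projective. Applying the anti-involution, we get $\E^*R_i(\beta+\al_i)\in\cP$.
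\end{proof}

\subsection{The category of factorizations}
Let $\cS'=\bigoplus_{\gamma,n}(R(\gamma)\otimes\Sym_n)\Mod$. We view an object as a pair $(V,g)$, where $V$ is an $R(\gamma)$-module and $g$ is a monic polynomial of degree $n$ whose coefficients are commuting endomorphisms of $V$. The product $(V_1\circ V_2,g_1g_2)$ makes $\cS'$ monoidal.

Let $\cS$ be the full subcategory of those objects on which $g$ divides $f$. We write them as triples $(V,g,h)$ with $f=gh$. It is closed under the product, and $h$ is multiplicative. It has an involution
\[
\sigma(V,g,h)=(\sigma V,h,g),
\]
which reverses the product. Moving a root from one factor to the other gives two endofunctors of $\cS$:
\begin{align*}
\T_h(V,g,h)&=\bigl(V[z]/h(z),\ (u-z)g,\ h/(u-z)\bigr),\\
\T_g(V,g,h)&=\bigl(V[z]/g(z),\ g/(u-z),\ (u-z)h\bigr).
\end{align*}
They satisfy $\T_g=\sigma\T_h\sigma$.

Put $e_\beta=e(\gamma,n\al_i)$. By (a) we have $e_\beta R(\beta)e_\beta=R(\gamma)\otimes R(n\al_i)$. Define
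\[
\V\colon R\Mod\to\cS',\qquad \V M=\bigl((e_\beta M)^\tau,\ g\bigr),
\]
where $(-)^\tau$ refers to the factor $R(n\al_i)$. By (b), $\V$ is exact and preserves direct sums, and it is the composite of $M\mapsto e_\beta M$ with an equivalence. By Lemma~\ref{lem:r}, it sends $\cC_i$ into $\cS$.

For modules $M_1,M_2$ of weights $\beta_1,\beta_2$, let $w$ be the permutation moving the last $n_1$ strands of $M_1$ across all the strands of $M_2$. Set
\[
\mu\colon\V M_1\circ\V M_2\to\V(M_1\circ M_2),\qquad v_1\otimes v_2\mapsto\tau_w(v_1\otimes v_2).
\]

\begin{lem}\label{lem:mu}
The maps $\mu$ are isomorphisms, and they make $\V$ a monoidal functor.
\end{lem}

\begin{proof}
The Mackey filtration of $e_\beta(M_1\circ M_2)$ has a single step. So this module is induced from $e_{\beta_1}M_1\otimes e_{\beta_2}M_2$, by means of the crossing of the $n_1$ strands with the strands of $\gamma_2$.

It remains to see that, for nil-Hecke modules, crossing the two blocks is an isomorphism $Y_1^\tau\otimes Y_2^\tau\to(Y_1\circ Y_2)^\tau$. This holds because $Y^\tau\simeq\partial_nR(n\al_i)\otimes_{R(n\al_i)}Y$, and the block crossing identifies the right module $\partial_{n_1}\Pol_{n_1}\otimes\partial_{n_2}\Pol_{n_2}$ with $\partial_n\Pol_n=\partial_nR(n\al_i)$.

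For three factors, the two composites of maps $\mu$ are given by reduced expressions of one permutation. In it, a strand of colour $j\ne i$ crosses only $i$-strands that start on its left. So no three strands of colours $(k,l,k)$ with $k\ne l$ cross pairwise, and the two expressions define the same element.
\end{proof}

\begin{lem}\label{lem:VF}
On $\cC_i$ there are natural $z$-linear isomorphisms $\V\Fi\simeq\T_h\V$ and $\V\E^*\simeq\T_g\V$. Put $V_a=\V M_a$ for $a=1,2$. Under these isomorphisms and $\mu$, the functor $\V$ sends the natural epimorphisms
\[
\Fi(M_1\circ M_2)\twoheadrightarrow M_1\circ\Fi M_2,\qquad \E^*(M_1\circ M_2)\twoheadrightarrow\E^*M_1\circ M_2
\]
to the quotient maps $\T_h(V_1\circ V_2)\twoheadrightarrow V_1\circ\T_hV_2$ and $\T_g(V_1\circ V_2)\twoheadrightarrow\T_gV_1\circ V_2$.
\end{lem}

\begin{proof}
Identify $\V(M\circ L)$ and $\V(L\circ M)$ with $(\V M)[z]$ by $\mu$. We claim that $\V\Phi'$ is the identity. For $v\in\V M$ put $y=\tau_d\cdots\tau_1(1\otimes v)$. The claim is that
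\[
\tau_{d+1}\cdots\tau_m\,\varphi_m\cdots\varphi_{d+1}\,y=\tau_m\cdots\tau_{d+1}\,y.
\]
We compute in the nil-Hecke algebra of the last $n+1$ strands. Write $y=\partial_ny'$, with $\partial_n$ acting on the last $n$ strands. The right side is $\partial_{n+1}y'$. By (c), the left side is $\partial_{n+1}\varphi_m\cdots\varphi_{d+1}y'$. The two agree because $\tau_a\varphi_a=\tau_a$.

Hence $\V r$ is a unit multiple of $h(z)$, and $\V\Fi M\simeq\T_h\V M$. The assertion on the first epimorphism now follows from the associativity of $\mu$.

Next, $\V\E^*M$ is the common kernel of $\tau_{d+1},\dots,\tau_{m-2}$ on $e_\beta M\simeq\Pol_n\otimes_{\Sym_n}\V M$. The polynomials symmetric in the first $n-1$ variables form the ring $\Sym_n[z]/g(z)$. So $z^av\mapsto x_m^av$ is an isomorphism $\T_g\V M\to\V\E^*M$.

For the second epimorphism we may assume $n_1>0$. Both maps in question are linear over $R(\gamma)$ and $z$, so it suffices to compare them on $v_1\otimes v_2$. We have $\tau_w=\tau_{w'}\tau_{m-1}\cdots\tau_{m_1}$, where $w'$ is the permutation defining $\mu$ for the pair $(\E^*M_1,M_2)$. The assertion follows from \eqref{eq:mackey}.
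\end{proof}

\section{Full faithfulness on projective objects}\label{sec:ff}

For $j,k\ne i$, let $\rho_{j,k}(x,y)$ be the resultant of $p_j(u,x)$ and $p_k(u,y)$ with respect to $u$. It lies in the ideal generated by these two polynomials. Up to sign, it is the determinant of $p_j(u,x)$ acting on $\kk[x,y,u]/p_k(u,y)$. By \eqref{eq:Q} applied to $Q_{j,i}$, its leading coefficient in $x$ lies in $\kk^\times$. The same holds for $y$. Define $\Delta\in Z_\gamma$ by
\[
\Delta e(\nu)=\prod_{a\ne b,\ \nu_a\ne i,\ \nu_b\ne i}\rho_{\nu_a,\nu_b}(x_a,x_b)\,e(\nu).
\]
It is a non-zero-divisor in the polynomial ring of the dots.

\begin{lem}\label{lem:Delta}
Let $A=R_i(\beta)$. Some power of $\Delta$ lies in $Ae_\beta A$.
\end{lem}

\begin{proof}
Suppose that $T=(A/Ae_\beta A)[\Delta^{-1}]$ is non-zero. Choose $\nu$ with $e(\nu)T\ne0$ such that the sum of the positions of the letters $i$ is maximal. Since $e_\beta T=0$, there is $b$ with $\nu_b=i$ and $k=\nu_{b+1}\ne i$. By maximality $\tau_be(\nu)T=0$. Hence $p_k(x_b,x_{b+1})$ kills $e(\nu)T$.

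Apply Lemma~\ref{lem:r}\,(i) to the restriction of $T$ to the first $b$ strands, and put $u=x_b$. We find that $\prod_{a<b,\,\nu_a\ne i}p_{\nu_a}(x_b,x_a)$ kills $e(\nu)T$. Modulo $p_k(x_b,x_{b+1})$, each $\rho_{\nu_a,k}(x_a,x_{b+1})$ is a multiple of $p_{\nu_a}(x_b,x_a)$. So $\Delta$ kills $e(\nu)T$, a contradiction.
\end{proof}

Call an $R$-module \emph{clean} if $\V T\ne0$ for each of its non-zero submodules $T$. Clean modules are closed under submodules, extensions and direct sums. A morphism into a clean module is determined by its image under $\V$. By Lemma~\ref{lem:Delta}, an object of $\cC_i$ on which $\Delta$ acts injectively is clean.

\begin{lem}\label{lem:clean}
Let $Y$ be a module over $R(\beta)\otimes R(\al_j)$ with $j\ne i$, or over $R(\al_i)\otimes R(\beta)$. If $Y$ is clean as an $R(\beta)$-module, then $\Ind Y$ is clean.
\end{lem}

\begin{proof}
Let $T\subset\Ind Y$ be a submodule with $\V T=0$. In the first case $e_\beta$ kills $\E_jT$. So the $R(\beta)$-submodule $\varpi(\E_jT)$ of $Y$ is zero, and $T=0$ by Lemma~\ref{lem:top}. In the second case $e_\beta$ kills $\E^*T$, and we use the mirror of Lemma~\ref{lem:top}.
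\end{proof}

\begin{prop}\label{prop:sat}
Every $P\in\cP$ of weight $\beta$ is flat over $Z_\gamma$, and $P/\Delta P$ is clean. Moreover, $\Delta$ acts injectively on every convolution product of objects of $\cP$.
\end{prop}

\begin{proof}
We use induction along \eqref{eq:P}. Assume the first assertion for $M\in\cP$ of weight $\beta$. In particular $M$ is clean.

Let $P=\Fi M$. For a $Z_\gamma$-module $U$ we have $P\otimes_{Z_\gamma}U\simeq\Fi(M\otimes_{Z_\gamma}U)$. Since $\Fi$ is exact, $P$ is flat. By Lemma~\ref{lem:F}, the module $P/\Delta P=\Fi(M/\Delta M)$ embeds in $\Ind\bigl((M/\Delta M)[z]/h(z)\bigr)$. The latter is clean by Lemma~\ref{lem:clean}.

Let $P=M\circ L_j$ with $j\ne i$. Over $Z_{\gamma+\al_j}$ it is a direct sum of copies of $M[z]$. Since $Z_\gamma[z]$ is free over $Z_{\gamma+\al_j}$, it is flat. The element $\Delta$ for $\gamma+\al_j$ acts on $M[z]$ as $\Delta_\gamma b(z)$, where $\Delta_\gamma$ is the element for $\gamma$ and $b\in Z_\gamma[z]$ has invertible leading coefficient. There is an exact sequence
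\[
0\to(M/\Delta_\gamma M)[z]\xrightarrow{\ b(z)\ }M[z]/\Delta_\gamma b(z)\to M[z]/b(z)\to0.
\]
As $R(\beta)$-modules, the outer terms are direct sums of copies of $M/\Delta_\gamma M$ and of $M$. So the middle term is clean, and $P/\Delta P$ is clean by Lemma~\ref{lem:clean}.

Finally, as a module over the central element $\Delta$, a product $P_1\circ\dots\circ P_s$ is a direct sum of copies of $P_1\otimes\dots\otimes P_s$. This is flat over the tensor product of the corresponding rings $Z_\gamma$, in which $\Delta$ is a non-zero-divisor.
\end{proof}

\begin{thm}\label{th:ff}
For $M\in\cC_i$ and $P\in\cP$, the map $\Hom_R(M,P)\to\Hom_\cS(\V M,\V P)$ is bijective.
\end{thm}

\begin{proof}
The map is injective because $P$ is clean. Put $A=R_i(\beta)$ and $e=e_\beta$, and choose $s$ with $\Delta^s\in AeA$. A morphism $\V M\to\V P$ is the same as an $eAe$-linear map $eM\to eP$. It gives an $A$-linear map $Ae\otimes_{eAe}eM\to P$.

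The kernel of $Ae\otimes_{eAe}eM\to AeM$ is killed by $e$, so its image in $P$ is zero. We thus obtain $\phi\colon AeM\to P$. The map $v\mapsto\phi(\Delta^sv)$ is defined on all of $M$. The induced map $M\to P/\Delta^sP$ kills $AeM$, so its image is killed by $e$. But $P/\Delta^sP$ is clean by Proposition~\ref{prop:sat}. Hence $\phi(\Delta^sM)\subset\Delta^sP$, and $v\mapsto\Delta^{-s}\phi(\Delta^sv)$ is the required extension of $\phi$ to $M$.
\end{proof}

\section{Reflection functor from $\cC_i$ to $\cC_i^*$}\label{sec:refl}

Put $\V^*=\sigma\V\sigma\colon\cC_i^*\to\cS$. The underlying module of $\V^*Y$ is obtained by moving the $i$-strands to the left and taking the common kernel of their crossings. The dots on these strands are the roots of $h$. The functor $\V^*$ is monoidal, and it is fully faithful on $\cP^*=\sigma\cP$. For objects of $\cC_i^*$, the word ``clean'' will refer to $\V^*$.

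For $j\ne i$ we have $\V L_j=(\kk[z],1,p_j)$, and so $\sigma\V L_j=(\kk[z],p_j,1)$.

\begin{lem}\label{lem:K}
There is $K_j'\in\cP$ with $\V K_j'\simeq\sigma\V L_j$. The functor $K_j'\circ-$ preserves $\cP$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:VF}, $\V\Fi^{c_j}L_j$ is the universal splitting algebra of $p_j$ over $\kk[z]$, with $g=p_j$ and $h=1$. It is a direct sum of $c_j!$ copies of $\sigma\V L_j$. By Theorem~\ref{th:ff}, one copy comes from a direct summand $K_j'$ of $\Fi^{c_j}L_j$.

Suppose that $P$ and $K_j'\circ P$ lie in $\cP$. Then $K'_j\circ P\circ L_k\in\cP$ for $k\ne i$. Since $h=1$ on $K_j'$, the epimorphism $\Fi(K_j'\circ P)\to K_j'\circ\Fi P$ becomes an isomorphism under $\V$. Its source lies in $\cP$ and is therefore clean. So it is an isomorphism, and $K'_j\circ\Fi P\in\cP$. We conclude by \eqref{eq:P}.
\end{proof}

\begin{prop}\label{prop:image}
The essential images $\V\cP$ and $\V^*\cP^*$ coincide.
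\end{prop}

\begin{proof}
Let $\cB=\V\cP$, so that $\V^*\cP^*=\sigma\cB$. By Theorem~\ref{th:ff}, $\cB$ is closed under direct summands. By \eqref{eq:P} and Lemma~\ref{lem:VF}, it is generated from the unit object, under sums and summands, by $\T_h$ and the functors $-\circ\V L_j$.

Hence $\sigma\cB$ is generated in the same way by $\T_g$ and the functors $\sigma\V L_j\circ-$. By Lemmas~\ref{lem:F}, \ref{lem:VF} and~\ref{lem:K}, these functors preserve $\cB$. So $\sigma\cB\subset\cB$. Applying $\sigma$ gives equality.
\end{proof}

We say that $R$ is \emph{graded} if the Cartan matrix is symmetrizable and the relations are homogeneous for $\deg x_ae(\nu)=(\al_{\nu_a},\al_{\nu_a})$ and $\deg\tau_ae(\nu)=-(\al_{\nu_a},\al_{\nu_{a+1}})$. If moreover $\kk$ is a field and $0\le n\le c_j$, let $\langle j\,i^n\rangle\in\cC_i$ and $\langle i^nj\rangle\in\cC_i^*$ be the self-dual graded simple modules of weight $\al_j+n\al_i$.

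\begin{thm}\label{th:main}\leavevmode
\begin{enumerate}[\rm(i)]
\item There is an equivalence $\F_i\colon\cC_i\to\cC_i^*$ with an isomorphism $\V^*\F_i\simeq\V$, and this pair is unique up to a unique isomorphism. The functor $\F_i$ sends the weight $\beta$ to $s_i\beta$ and commutes with the action of $Z_\gamma$. Its inverse is $\sigma\F_i\sigma$.
\item There is a natural $z$-linear isomorphism $\F_i\Fi\simeq\E\F_i$.
\item $\F_i$ has a monoidal structure for which $\V^*\F_i\simeq\V$ is monoidal.
\item $\F_i$ commutes with base change along any ring homomorphism $\kk\to\kk'$.
\item If $R$ is graded, then $\F_i$ lifts to an equivalence of graded module categories, with monoidal structure of degree zero. Over a field, this lift sends $\langle j\,i^n\rangle$ to $\langle i^{c_j-n}j\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Theorem~\ref{th:ff}, its mirror and Proposition~\ref{prop:image} give an equivalence $\cP\to\cP^*$ compatible with $\V$ and $\V^*$. It extends to an equivalence of the module categories. The compatibility extends too, because $\V$ and $\V^*$ preserve colimits.

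Any equivalence sends $\cP$ to $\cP^*$ and is determined by its restriction to $\cP$, so uniqueness follows from full faithfulness. The assertions on weights and on $Z_\gamma$ can be read off in $\cS$. The formula for the inverse follows from uniqueness.

\smallskip
(ii) Say that a morphism $\F_iM\to Y$ \emph{lifts} a morphism $\V M\to\V^*Y$ if it induces the latter. A lift is unique if $Y$ is clean. If $M\in\cP$ and $Y\in\cP^*$, every isomorphism lifts to an isomorphism.

For $M\in\cP$ we have $\Fi M\in\cP$, and $\E\F_iM\in\cP^*$ by the mirror of Lemma~\ref{lem:F}. So the isomorphism $\V\Fi M\simeq\T_h\V M\simeq\V^*\E\F_iM$ lifts, naturally in $M$ and compatibly with $z$. By taking projective presentations we obtain such a lift for every $M\in\cC_i$.

\smallskip
(iii) The monoidal structures of $\V$ and $\V^*$ give isomorphisms
\[
\kappa_{M_1,M_2}\colon\V(M_1\circ M_2)\simeq\V^*(\F_iM_1\circ\F_iM_2).
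\]
Call $(M_1,M_2)$ \emph{good} if $\kappa_{M_1,M_2}$ lifts to an isomorphism.

We have $\F_iL_j\simeq\sigma K_j'$ for $j\ne i$. So $\F_iM\circ\F_iL_j\in\cP^*$ for $M\in\cP$, by the mirror of Lemma~\ref{lem:K}. As in (ii), it follows that $(M,L_j)$ is good for every $M\in\cC_i$.

Let $M,P\in\cP$ and assume that $(M,P)$ is good. Then $(M,P\circ L_j)$ is good, because $(M\circ P,L_j)$ and $(P,L_j)$ are good and $\kappa$ is associative. To treat $(M,\Fi P)$, use (ii) and the assumption to identify
\[
X=\F_i\Fi(M\circ P)\simeq\E(\F_iM\circ\F_iP).
\]
Lemma~\ref{lem:VF} and its mirror give two epimorphisms
\[
\phi_1\colon X\twoheadrightarrow\F_i(M\circ\Fi P),\qquad
\phi_2\colon X\twoheadrightarrow\F_iM\circ\E\F_iP\simeq\F_iM\circ\F_i\Fi P.
\]
The functor $\V^*$ sends both to the quotient map $\T_h(\V M\circ\V P)\to\V M\circ\T_h\V P$. So it kills $\phi_1(\Ker\phi_2)$ and $\phi_2(\Ker\phi_1)$. The element $\Delta$ acts injectively on both targets, by Proposition~\ref{prop:sat}, its mirror and (i). So both targets are clean, and $\Ker\phi_1=\Ker\phi_2$. The resulting isomorphism of the targets lifts $\kappa_{M,\Fi P}$.

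By \eqref{eq:P}, all pairs $(M,P(\nu))$ with $M\in\cP$ are good. Products of objects of $\cP^*$ are clean, so the lifts are unique. Hence they are natural, they pass to direct summands, and they satisfy the associativity and unit constraints on $\cP$. They extend to all of $\cC_i$ because convolution preserves colimits in each variable.

\smallskip
(iv) A module over $\kk'\otimes R$ is an $R$-module with a compatible action of $\kk'$. So $\F_i$ induces an equivalence over $\kk'$ which is compatible with $\V$ and $\V^*$. Now use the uniqueness in (i).

\smallskip
(v) Put $\mathsf d=(\al_i,\al_i)/2$. Raise the degrees in $\V M$ by $\mathsf d\binom n2$, and do the mirror operation for $\V^*$. All the constructions above are homogeneous, so they apply to graded modules. The degree of $\mu$ is now
\[
-n_1(\al_i,\beta_2)+\mathsf d\,n_1n_2=\mathsf d\cdot\deg_u g_1\cdot\deg_u h_2.
\]
This expression is invariant under reversing the factors and exchanging $g$ with $h$. So the monoidal structure of $\V^*$ has the same degree, and $\kappa$ has degree zero. Finally, $\V\langle j\,i^n\rangle$ and $\V^*\langle i^{c_j-n}j\rangle$ are both $\kk$ in degree zero, with $g=u^n$ and $h=u^{c_j-n}$.
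\end{proof}

\section{Braid relations}\label{sec:braid}

\subsection{Domains of the composites}
For a module $M$ of weight $\beta$, let $\mathsf W(M)$ be the set of $\beta_1$ with $e(\beta_1,\beta-\beta_1)M\ne0$. For $w\in W$, let $\Inv(w)$ be the set of positive roots made negative by $w$, and put
\[
\cD_w=\{M\in R\Mod\mid\mathsf W(M)\cap\Inv(w)=\emptyset\}.
\]
The facts on $W$ used below hold for any generalized Cartan matrix \cite[Chapter~3]{Kac}.

\begin{lem}\label{lem:prefix}
Let $M\in\cC_i$, and let $\theta$ be a linear form on the root lattice with $\theta(\al_i)\le0$. If $\theta$ takes a negative value on $\mathsf W(M)$, then $\theta s_i$ takes a negative value on $\mathsf W(\F_iM)$.
\end{lem}

\begin{proof}
Choose $\beta_1\in\mathsf W(M)$ of maximal height with $\theta(\beta_1)<0$, and put $\beta_2=\beta-\beta_1$. Then $\beta_1+\al_i\notin\mathsf W(M)$. So $e(\beta_1,\beta_2)M$ is a non-zero module over $R_i(\beta_1)\otimes R_i(\beta_2)$, and there is a non-zero morphism $R_i(\beta_1)\circ R_i(\beta_2)\to M$. Applying the monoidal equivalence $\F_i$ shows that $s_i\beta_1\in\mathsf W(\F_iM)$.
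\end{proof}

\begin{prop}\label{prop:domain}
Let $w=s_{i_\ell}\cdots s_{i_1}$ be a reduced expression. The composite $\F_{i_\ell}\cdots\F_{i_1}$ is defined exactly on $\cD_w$, and it is a monoidal equivalence $\cD_w\to\sigma\cD_{w^{-1}}$.
\end{prop}

\begin{proof}
We argue by induction on $\ell$. Since $\F_i^{-1}\simeq\sigma\F_i\sigma$, it suffices to determine the domain. The set $\Inv(w)$ consists of the roots $\zeta_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$.

Suppose that $M$ is in the domain and $\zeta_k\in\mathsf W(M)$. Let $\omega$ be the linear form giving the coefficient of $\al_{i_k}$, and put $\theta_a=\omega s_{i_k}\cdots s_{i_a}$ for $a\le k$. Then $\theta_1(\zeta_k)=-1$. Also $\theta_a(\al_{i_a})\le0$, because $s_{i_k}\cdots s_{i_a}\al_{i_a}$ is a negative root. Applying Lemma~\ref{lem:prefix} $k$ times, we find that $\omega$ takes a negative value on a subset of $\mathsf Q_+$. This is absurd, so the domain is contained in $\cD_w$.

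Conversely, let $M\in\cD_w$. Put $j=i_\ell$ and $v=s_jw$, and let $G\colon\cD_v\to\sigma\cD_{v^{-1}}$ be the composite of the first $\ell-1$ functors. Suppose that $Y=\E_jGM$ is non-zero. Then there is a non-zero morphism $L_j\circ Y\to GM$.

The category $\sigma\cD_{v^{-1}}$ is defined by a condition on the final segments of words, so it contains $Y$. It contains $L_j$ because $v^{-1}\al_j>0$. We obtain a non-zero morphism $G^{-1}L_j\circ G^{-1}Y\to M$. Hence $\zeta_\ell=v^{-1}\al_j\in\mathsf W(M)$, a contradiction. Therefore $GM\in\cC_j$.
\end{proof}

\subsection{Rigidity}

\begin{lem}\label{lem:endo}
Assume that $\kk$ is a domain. Let $\Xi$ be a monoidal endofunctor of $R\Mod$ which preserves colimits, with $z$-linear isomorphisms $\Xi L_j\simeq L_j$ for all $j\in I$. Then $\Xi\simeq\id$ as a functor.
\end{lem}

\begin{proof}
We have $\Xi R(\beta)\simeq R(\beta)$. So $\Xi$ is given by endomorphisms $\xi$ of the algebras $R(\beta)$, which fix the $e(\nu)$ and the $x_a$ and are compatible with concatenation. It suffices to show that $\xi$ is inner.

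For $j\ne k$, the basis theorem gives $\xi(\tau_1e(j,k))=\tau_1\lambda_{j,k}e(j,k)$ with $\lambda_{j,k}\in\kk[x_1,x_2]$. The quadratic relation forces $\lambda_{j,k}\in\kk^\times$ and $\lambda_{j,k}\lambda_{k,j}=1$.

In $R(2\al_j)$, the elements $y$ with $yx_1=x_2y$ are the polynomial multiples of $\varphi_1$. So $\xi(\varphi_1)=b\varphi_1$, and $\varphi_1^2=1$ forces $b\in\kk^\times$. The equation $\xi(\tau_1)(x_1-x_2)+1=b\tau_1(x_1-x_2)+b$ then gives $b=1$ and $\xi(\tau_1)=\tau_1$.

Choose a total order on $I$. Then $\xi$ is conjugation by $\sum_\nu\bigl(\prod_{a<a',\ \nu_a>\nu_{a'}}\lambda_{\nu_{a'},\nu_a}\bigr)e(\nu)$.
\end{proof}

Let $J\subset I$ be a finite subset, and put $\cC_J=\bigcap_{j\in J}\cC_j$. Form $\hat I$ by adding a new index $\hat\jmath$ for each $j\in J$. Set $Q_{\hat\jmath,j}=u-v$, and $Q_{\hat\jmath,k}=1$ for $k\ne j,\hat\jmath$. We denote the resulting algebra and categories by $\hat R$, $\hat\cC_J$, and so on. We regard $R\Mod$ as the part of $\hat R\Mod$ whose weights do not involve the new indices.

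For $k\in\hat I\setminus J$ put $X_k=L_k$. For $j\in J$, let $X_j$ be the module $\kk[z]$ concentrated on the word $(\hat\jmath,j)$, with $x_1=x_2=z$ and $\tau_1=0$. In either case, the part of $\hat\cC_J$ having the weight of $X_k$ is $\kk[z]\Mod$, where $z$ is the dot on the unique strand whose colour is not in $J$. We call these parts the \emph{small blocks}.

\begin{prop}\label{prop:rigid}
Assume that $\kk$ is a unique factorization domain. Let $\Xi$ be a monoidal autoequivalence of $\hat\cC_J$ which preserves weights and is $\kk[z]$-linear on the small blocks. Then the restriction of $\Xi$ to $\cC_J$ is isomorphic to the identity functor.
\end{prop}

\begin{proof}
The Picard group of $\kk[z]$ is trivial, so there are $z$-linear isomorphisms $\Xi X_k\simeq X_k$ for all $k\in\hat I$.

Let $\iota\colon R\Mod\to\hat R\Mod$ be the composite of the reflection functors $\F_{\hat\jmath}$, $j\in J$, in some order. It is defined on all of $R\Mod$, because each factor is applied to modules without $\hat\jmath$-strands. It is monoidal and fully faithful, and it preserves colimits.

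We have $\F_{\hat\jmath}L_j\simeq X_j$, and $\F_{\hat\jmath}$ is the identity on modules involving neither $j$ nor $\hat\jmath$. Hence $\iota L_k\simeq X_k$ for all $k\in I$. So $\iota$ takes values in $\hat\cC_J$, and $\Xi$ preserves its essential image. Lemma~\ref{lem:endo}, applied to $\iota^{-1}\Xi\iota$, gives
\begin{equation}\label{eq:iota}
\Xi\iota\simeq\iota.
\end{equation}

Let $Y,Y'$ be modules of the same weight without $\hat\jmath$-strands, and let $n$ be the coefficient of $\al_j$ in this weight. Regard $\Pol_n$ as an $\hat R(n\al_{\hat\jmath})$-module, and take $\V$, $\V^*$ with respect to the index $\hat\jmath$. Then
\[
\Hom(\Pol_n\circ Y,\F_{\hat\jmath}Y')\simeq\Hom_{\hat R}(Y,\V^*\F_{\hat\jmath}Y')\simeq\Hom(Y,Y').
\]
Iterating this, we get for each $\beta\in\mathsf Q_+$ a convolution product $B$ of such modules $\Pol_n$ with
\begin{equation}\label{eq:B}
\Hom(B\circ M,\iota Y)\simeq\Hom(M,Y),
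\end{equation}
naturally in the $R(\beta)$-modules $M$ and $Y$. By Lemma~\ref{lem:endo} for the one-element index sets $\{\hat\jmath\}$, we have $\Xi B\simeq B$.

For $M\in\cC_J$ of weight $\beta$, the isomorphisms \eqref{eq:iota} and \eqref{eq:B} now give
\begin{align*}
\Hom(\Xi M,Y)&\simeq\Hom(B\circ\Xi M,\iota Y)\simeq\Hom\bigl(\Xi(B\circ M),\Xi\iota Y\bigr)\\
&\simeq\Hom(B\circ M,\iota Y)\simeq\Hom(M,Y),
\end{align*}
naturally in $M$ and $Y$. The Yoneda lemma completes the proof.
\end{proof}

\begin{thm}\label{th:braid}
Let $\kk$ and the generalized Cartan matrix be arbitrary. Up to isomorphism, the functor $\F_{i_\ell}\cdots\F_{i_1}\colon\cD_w\to\sigma\cD_{w^{-1}}$ does not depend on the reduced expression $w=s_{i_\ell}\cdots s_{i_1}$.
\end{thm}

\begin{proof}
Choose a surjection onto $\kk$ from a polynomial ring over $\mathbb Z$ with some variables inverted, such that the $Q_{j,k}$ lift to polynomials satisfying \eqref{eq:Q}. By Theorem~\ref{th:main}\,(iv), we may thus assume that $\kk$ is a unique factorization domain.

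Any two reduced expressions are related by braid moves. So we may assume that $w$ is the longest element of a finite parabolic subgroup given by $J=\{j,k\}$. The set $\Inv(w)$ contains $\al_j$ and $\al_k$ and lies in their span. Hence $\cD_w=\cC_J$, and likewise for $\hat R$.

By Proposition~\ref{prop:domain}, the two reduced expressions of $w$ give monoidal equivalences $G_1,G_2\colon\hat\cC_J\to\sigma\hat\cC_J$. Both act on weights by $w$. By Theorem~\ref{th:main}\,(i), both commute with the symmetric polynomials in the dots of any colour not in $J$. So Proposition~\ref{prop:rigid} applies to $G_2^{-1}G_1$. By construction, the functors for $\hat R$ restrict to those for $R$.
\end{proof}

\section{Comparison with the functors of Kashiwara--Kim--Oh--Park}\label{sec:comp}

In this section $\kk$ is a field and $R$ is graded. Let $R\gmod$ be the category of finite-dimensional graded modules, and let $(R\gmod)_i$ and ${}_i(R\gmod)$ be its parts lying in $\cC_i$ and $\cC_i^*$. We denote by
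\[
\Theta_i\colon(R\gmod)_i\to{}_i(R\gmod)
\]
the monoidal equivalence of \cite[Theorem~6.1]{KKOP}. It acts on weights by $s_i$. By passing to projective limits, it extends to finitely generated graded modules. It is therefore given by graded Morita bimodules, and it extends to a monoidal equivalence $\cC_i\to\cC_i^*$.

For $j\ne i$, let $\langle i^{c_j}j\rangle_z$ and $\langle j\,i^{c_j}\rangle_z$ be the affinizations of \cite[Lemma~4.1]{KKOP}, in which $z$ is the dot on the $j$-strand. By the definition of $\Theta_i$ and \cite[Lemma~4.8\,(i)]{KKOP}, there are $z$-linear isomorphisms
\begin{equation}\label{eq:Theta}
\Theta_iL_j\simeq\langle i^{c_j}j\rangle_z,\qquad\Theta_i\langle j\,i^{c_j}\rangle_z\simeq L_j.
\end{equation}

\subsection{Symmetrizable types}

\begin{thm}\label{th:comp}
The functors $\Theta_i$ and $\F_i$ are isomorphic on $(R\gmod)_i$. In particular, $\F_i$ categorifies Lusztig's braid symmetry, and the functors $\Theta_i$ satisfy the braid relations.
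\end{thm}

\begin{proof}
Take $J=\{i\}$. The algebra $\hat R$ is again graded, so \cite{KKOP} provides a functor $\hat\Theta_i$ for it. In the weights not involving $\hat\imath$, the localizations and the duality datum used there for $\hat R$ are those used for $R$. So $\hat\Theta_i$ restricts to $\Theta_i$.

Apply \eqref{eq:Theta} to $\hat R$, noting that $X_i=\langle\hat\imath\,i\rangle_z$. It shows that $\F_i^{-1}\hat\Theta_i$ is $\kk[z]$-linear on the small blocks. Proposition~\ref{prop:rigid} gives $\Theta_i\simeq\F_i$.

In the present situation, the isomorphisms in the proof of that proposition are homogeneous. So the resulting isomorphism has some degree $a(\beta)$ in weight $\beta$. The function $a$ is additive, because both functors are monoidal. It vanishes at $\al_j$ and at $\al_j+c_j\al_i$, by Theorem~\ref{th:main}\,(v), the definition of $\Theta_i$ and \cite[Lemma~4.7\,(i)]{KKOP}. By Lemma~\ref{lem:r}\,(i), every weight of $\cC_i$ has a positive multiple which is a sum of these weights. Hence $a=0$.

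The last assertions follow from \cite[Theorem~6.3]{KKOP} and Theorem~\ref{th:braid}.
\end{proof}

\subsection{Finite types}
Assume now that the Cartan matrix is of finite type, and put $w=s_iw_0$, where $w_0$ is the longest element of $W$. In the notation of \cite{refl}, we have $\sC_w=(R\gmod)_i$ and $\sC_w^*={}_i(R\gmod)$. We assume that $i$ has a neighbour in the Dynkin diagram. Otherwise both categories consist of the modules without $i$-strands, and there is no reflection to compare. As in \cite{refl}, we neglect grading shifts. We use the following known results.

\begin{enumerate}[(F1)]
\item The determinantial modules $C_k=\mathsf M(w\Lambda_k,\Lambda_k)$, $k\in I$, are central objects of $\sC_w$. The localization $\widetilde\sC_w$ at them is also a localization of $R\gmod$ \cite[Theorem~5.9]{loc1}. The resulting exact monoidal functor $\sQ\colon R\gmod\to\widetilde\sC_w$ sends simple modules to simple objects or to zero. Every simple object of $\widetilde\sC_w$ is the product of an invertible central object and the image of a simple object of $\sC_w$ \cite{loc1}. The functor $\sQ$ is fully faithful on $\sC_w$ \cite[Theorem~8.3]{refl}, and $\widetilde\sC_w$ is rigid \cite{loc2}. The mirror statements hold for $\sQ^*\colon R\gmod\to\widetilde\sC_w^*$. We write $\sD$ for the right dual.

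\item Put $C^*=\sigma C_i$. Since $w\Lambda_i\ne\Lambda_i$, we have $\E C^*\ne0=\E^2C^*$. For $\ell\ge1$ put $D_\ell=(C^*)^{\circ\ell}$. By the mirror of \cite[Theorem~4.12]{loc1} (see also \cite[Proposition~2.7]{KKOP}), $z^\ell$ kills $\E D_\ell$, and the natural map $(L/z^\ell)\circ\E D_\ell\to D_\ell$ induces a $z$-linear isomorphism
\[
\sQ^*\E D_\ell\simeq\sD\sQ^*(L/z^\ell)\circ\sQ^*D_\ell.
\]

\item Let $\widehat K_j=\sQ^*\langle i^{c_j}j\rangle_z$ for $j\ne i$. Let $\widehat K_i$ be the affine right dual of $\sQ^*L$, which is a pro-object with $\widehat K_i/z^\ell\simeq\sD\sQ^*(L/z^\ell)$. For all $j,k\in I$, the $\kk[z_1,z_2]$-linear morphisms $\widehat K_j\circ\widehat K_k\to\widehat K_k\circ\widehat K_j$ form a free $\kk[z_1,z_2]$-module of rank one. The functor $\sS_i\colon\widetilde\sC_w\to\widetilde\sC_w^*$ of \cite[Section~10]{refl} is a monoidal equivalence with $z$-linear isomorphisms
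\begin{equation}\label{eq:S}
\sS_i\sQ L_j\simeq\widehat K_j\qquad(j\in I).
\end{equation}
It is defined by Schur--Weyl duality from the $\widehat K_j$. It depends on a choice of R-matrices, which can be rescaled by constants $\lambda_{j,k}$, $j\ne k$, with $\lambda_{j,k}\lambda_{k,j}=1$.
\end{enumerate}

Type $A_2$ is treated separately in \cite{refl}. There we take \eqref{eq:S} as the defining property of the monoidal equivalence $\sS_i$. The proof below shows that it determines $\sS_i$ up to the rescaling just described.

\begin{thm}\label{th:conj}
There is an isomorphism of functors $\sS_i\sQ\simeq\sQ^*\Theta_i$ on $\sC_w$. It is monoidal for a suitable normalization of the R-matrices defining $\sS_i$. In particular, $\sS_i$ restricts to an equivalence $\sC_{s_iw_0}\to\sC^*_{s_iw_0}$.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{$\Theta_i$ extends to a monoidal equivalence $\widetilde\Theta\colon\widetilde\sC_w\to\widetilde\sC_w^*$.}

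By (F1), the product of $C_k$ with any simple object of $\sC_w$, in either order, is simple. So the product of $Y=\sQ^*\Theta_iC_k$ with any simple object of $\widetilde\sC_w^*$ is simple. In particular, the evaluation $Y\circ\sD Y\to\mathbf1$ and the coevaluation $\mathbf1\to\sD Y\circ Y$ are isomorphisms, and $Y$ is invertible. The braidings of $C_k$ are already isomorphisms on $\sC_w$. The universal property of localization \cite[Theorem~2.4\,(iii)]{KKOP} therefore gives $\widetilde\Theta$. The same argument for $\Theta_i^{-1}$ gives its inverse.

\smallskip
\textbf{Step 2.} \emph{There are $z$-linear isomorphisms $\widetilde\Theta\sQ L_j\simeq\widehat K_j$ for all $j\in I$.}

For $j\ne i$ this is \eqref{eq:Theta}. For $j=i$, put $U=\widetilde\Theta\sQ L$ and $M=\Theta_i^{-1}D_\ell$. Theorems~\ref{th:comp} and~\ref{th:main}\,(ii) give a $z$-linear isomorphism $\Theta_i\Fi M\simeq\E D_\ell$. So $z^\ell$ kills $\Fi M$, and $\Fi M$ is a quotient of $M\circ(L/z^\ell)$. Applying $\widetilde\Theta\sQ$ and (F2), we get a $z$-linear epimorphism
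\[
\sQ^*D_\ell\circ(U/z^\ell)\twoheadrightarrow(\widehat K_i/z^\ell)\circ\sQ^*D_\ell.
\]
Since $\sQ^*D_\ell$ is central and invertible, we obtain a $z$-linear epimorphism $U/z^\ell\to\widehat K_i/z^\ell$.

The object $\sQ^*(L/z)$ is non-zero by (F2), because $\E C^*$ is a non-zero object of $\sC_w^*$. It is therefore simple, and $\widehat K_i/z^\ell$ has length $\ell$. The object $U/z^\ell$ has length at most $\ell$. So the epimorphism is an isomorphism.

The $z$-linear morphisms $U/z^\ell\to\widehat K_i/z^\ell$ form a projective system of finite-dimensional spaces. Each of them surjects onto the one for $\ell=1$. By the Mittag-Leffler condition, there is a morphism $U\to\widehat K_i$ which is invertible modulo $z$. It is then invertible.

\smallskip
\textbf{Step 3.} \emph{The functors $G_1=\widetilde\Theta\sQ$ and $G_2=\sS_i\sQ$ are isomorphic.}

Both functors send $R(\beta)e(\nu)$ to $\widehat K_{\nu_1}\circ\dots\circ\widehat K_{\nu_m}$, with the same action of the dots. The monoidal autoequivalence $\sS_i\widetilde\Theta^{-1}$ fixes each $\widehat K_j$. So it acts on the free module of rank one in (F3) by a constant $\lambda_{j,k}\in\kk^\times$. Thus $G_2(\varphi_1)=\lambda_{j,k}G_1(\varphi_1)$ on $\widehat K_j\circ\widehat K_k$, where $\varphi_1$ acts by right multiplication.

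Non-zero polynomials in $z_1,z_2$ act on $\widehat K_j\circ\widehat K_k$ by monomorphisms. For $j\ne k$, the quadratic relation therefore gives $\lambda_{j,k}\lambda_{k,j}=1$. For $j=k$, both $G_1(\varphi_1)$ and $G_2(\varphi_1)$ are congruent to the identity modulo the image of $z_1-z_2$. Hence $\lambda_{j,j}=1$ and $G_1(\tau_1)=G_2(\tau_1)$.

As in Lemma~\ref{lem:endo}, the two actions of $R(\beta)$ differ by an inner automorphism. Since $G_1$ and $G_2$ are right exact, they are isomorphic. If the R-matrices defining $\sS_i$ are rescaled so that all $\lambda_{j,k}=1$, the two actions coincide and the isomorphism is monoidal. Finally, $G_1\simeq\sQ^*\Theta_i$ on $\sC_w$ by Step~1.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{th:comp} uses little about $\Theta_i$. It shows that a reflection functor is isomorphic to $\F_i$ whenever it extends to a reflection functor for $\hat R$ which respects the dot $z$ on the small blocks. This gives a criterion for comparing $\F_i$ with the functors of \cite{Kato20} and \cite{Mu}, which we have not verified for those constructions. A comparison of these two with each other is announced in \cite{Mu}.
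\end{rem}

\end{document}
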